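\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\overline{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\re}{\operatorname{Re}}

\title[The sharp exponent for viscoelastic waves]
{The sharp exponent for Hadamard well-posedness of damped viscoelastic waves in heterogeneous media}
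\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional viscoelastic wave equation with a bounded measurable sound speed, a bounded memory kernel, damping of order $m$, a source of order $3\le p<5$, and a force in $L^1(L^2)$. We prove that it is Hadamard well-posed in the energy space for every medium if and only if $p\le 3m$. For $3m<p\le5$ we construct a nearly homogeneous medium, smooth except at one point, and a small force, for which zero initial data produce two finite-energy solutions. Both satisfy the energy identity. The source may have either sign, and damping and memory may be absent, so the cubic exponent of the classical uniqueness theorem is optimal as well. The second solution emerges through an infinite cascade of parametric resonances.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature Overview}
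A recurring question about nonlinear waves in dissipative materials is how far dissipation can compensate for a source that is too strong for the energy method. In three dimensions, $u\mapsto|u|^{p-1}u$ is locally Lipschitz from $H^1_0$ to $L^2$ only for $p\le3$. This is the range of the classical uniqueness theorem \cite{Lions}, and of the theory of Georgiev and Todorova \cite{GT} for the damping $|u_t|^{m-1}u_t$. In this literature the exponents $p>3$ are called supercritical.

One way past $p=3$ is dispersion. Without nonlinear damping, Strichartz estimates reach the quintic exponent \cite{GV,BLP}, but they require a regular medium. The other way is dissipation. Bociu and Lasiecka \cite{BL1,BL2} showed that damping of order $m$ gives well-posedness when $p\frac{m+1}{m}<6$. Guo, Rammaha, Sakuntasathien, Titi and Toundykov \cite{GRSTT}, whose paper is our starting point, proved this for viscoelastic waves with memory. Guo \cite{Guo} treated larger $p$ when $m\ge p$. Using a multiplier of Todorova and Yordanov \cite{TY}, Liu, Meng, Han and Zhang \cite{LMHZ} reached $p\le\min\{3m,5\}$ for $m\le5$, with a dissipative source and no memory. They single out the remaining triangle $3m<p\le5$, on which there is partial progress in the periodic case by dispersive methods \cite{LMZ}.

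The dissipative arguments use nothing about how waves propagate, so their natural setting is an arbitrary medium. All of them give sufficient conditions. To our knowledge, no example of non-uniqueness of finite-energy solutions with $p\le5$ was known, with or without damping. (The non-unique solutions of Qu and Zhang \cite{QZ} lie below the energy space.) This paper has two aims:
\begin{itemize}
\item to show that uniqueness fails throughout the triangle $3m<p\le5$ in a suitable medium;
\item to prove well-posedness in every medium for $p\le3m$, $p<5$, with memory and with either sign of the source.
\end{itemize}
The first is the main result. The second adapts \cite{BL1,TY,LMHZ} and shows that the first is sharp.

Our construction borrows several ideas. Rough coefficients can trap waves; this was used to disprove linear estimates in \cite{SS,CZ}. Our traps are of von Neumann--Wigner type \cite{vNW}. Forces have been used to sustain an unstable background in fluid equations \cite{Vishik,ABC}, and non-uniqueness through a sequence of scales occurs in dyadic models \cite{FK}. In the present problem the source is a small perturbation over each period of oscillation, and the instability has to accumulate over many periods.

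\subsection{The model}
Let $\Om\subset\R^3$ be a bounded domain of class $C^2$. We consider
\begin{equation}\label{model}
\begin{cases}
\displaystyle u_{tt}-c^2(x)\Big[\Delta u+\int_0^tk'(s)\Delta u(t-s)\,ds\Big]+g(u_t)=f(u)+h,\\[2mm]
u|_{\partial\Om}=0,\qquad u(0)=u_0,\qquad u_t(0)=u_1 .
\end{cases}
\end{equation}
Here $u$ is the acoustic pressure, $c$ is the sound speed, $h$ is a force, and $k$ is the relaxation function. We normalize $k(0)=1$ and put $\mu=-k'$. For constant $c$ and $h=0$, this is the model of \cite{GRSTT} with zero past history. A sufficiently regular past can be included in $h$.

The exponent $3m$ has a simple origin. A standing wave of amplitude $\la^\alpha$ and frequency $\la$, trapped in a ball of radius $1/\la$, has energy $\la^{2\alpha-1}$. Through the oscillating potential $f'(u)$ it amplifies perturbations at the rate $\la^{\alpha(p-1)-1}$, while friction damps them at the rate $\la^{(1+\alpha)(m-1)}$. Amplification wins for some $\alpha<\frac12$ exactly when $p>3m$.

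\subsection{Notation}
We put $\rho=c^{-2}$ and $(u,v)=\int_\Om u\bar v\rho\,dx$. The corresponding norm is $\norm{\cdot}$, and $\norm{\cdot}_s$ is the usual $L^s(\Om)$ norm. The operator $H=-c^2\Delta$, with domain $H^2\cap H^1_0$, is self-adjoint for $(\cdot,\cdot)$. Its square root $D$ satisfies $\norm{Du}=\norm{\nabla u}_2$. We abbreviate $L^q(0,T;X)$ by $L^qX$.

Functions of time are extended by zero to $t<0$, and $*$ is convolution in time. We set $\cL u=u_{tt}+H(u-\mu*u)$ and
\[
E_u(t)^2=\norm{u_t(t)}^2+k(\infty)\norm{\nabla u(t)}_2^2+\int_0^\infty\norm{\nabla u(t)-\nabla u(t-s)}_2^2\mu(s)\,ds .
\]
Also $\bE_u(t)=\sup_{s\le t}E_u(s)$. Finally, $\chi$ is a fixed smooth nonincreasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Main Results}

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $c$ is measurable and $0<\inf c\le\sup c<\infty$;
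\item $\mu\in C^1(0,\infty)$, $\mu\ge0$, $\mu'\le0$, and $k(\infty)=1-\int_0^\infty\mu>0$;
\item $g$ is continuous and nondecreasing, $g(0)=0$, and for some $m\ge1$ we have $C^{-1}|s|^{m+1}\le g(s)s\le C|s|^{m+1}$ when $|s|\ge1$;
\item $f\in C^2(\R)$ and $|f''(s)|\le C(1+|s|^{p-2})$, where $p\ge3$;
\item $u_0\in H^1_0$, $u_1\in L^2$ and $h\in L^1L^2$.
\end{itemize}
\end{assumption}

\begin{definition}
A \emph{weak solution} of \eqref{model} on $[0,T]$ is a function $u\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$ with $u_t\in L^{m+1}(\Om\times(0,T))$, which takes the initial values and satisfies
\[
\rho\,(u_{tt}+g(u_t)-f(u)-h)=\Delta(u-\mu*u)
\]
in the sense of distributions.
\end{definition}

We begin with the positive results.

\begin{theorem}[{\bf Short-time existence}]\label{thm-exist}
Let Assumption \ref{ass} hold, with $p\le3m$ and $p<5$. Then \eqref{model} has a weak solution on $[0,T]$, where $T>0$ depends on the data only through a bound for their norms. Every weak solution satisfies
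\begin{multline}\label{EI}
\tfrac12E_u(t)^2-\tfrac12\int_0^t\!\!\int_0^\infty\norm{\nabla u(\tau)-\nabla u(\tau-s)}_2^2\mu'(s)\,ds\,d\tau\\
=\tfrac12E_u(0)^2+\int_0^t\big(f(u)+h-g(u_t),u_t\big)\,d\tau .
\end{multline}
\end{theorem}

\begin{theorem}[{\bf Continuous dependence and uniqueness}]\label{thm-cont}
Under the same hypotheses, two weak solutions $u,\tilde u$ with forces $h,\tilde h$ satisfy
\[
\bE_{u-\tilde u}(T)\le C\big(E_{u-\tilde u}(0)+\|h-\tilde h\|_{L^1L^2}\big).
\]
The constant depends only on $T$ and on bounds for the energies of the solutions, for their velocities in $L^{m+1}$, and for the forces.
\end{theorem}

Our main result says that the condition $p\le3m$ cannot be weakened.

\begin{theorem}[{\bf Non-uniqueness}]\label{thm-non}
Let $\Om$ be the unit ball, and let $\mu$ be as in Assumption \ref{ass} and bounded. Let
\[
g(s)=a|s|^{m-1}s,\quad f(s)=\pm|s|^{p-1}s,\qquad a\ge0,\quad m\ge1,\quad 3m<p\le5 .
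\]
For every $\delta>0$ there are $c\in C^\infty(\overline\Om\setminus\{0\})$, $T>0$ and $h$, with
\[
\norm{c-1}_\infty\le\delta,\qquad\norm{h}_{L^1L^2}\le\delta,
\]
such that \eqref{model} with $u_0=u_1=0$ has two weak solutions on $[0,T]$ which do not agree on any interval $[0,t]$, $t>0$. Both satisfy $f(u),g(u_t)\in L^1L^2$ and the energy identity \eqref{EI}.
\end{theorem}

\begin{corollary}[{\bf The sharp exponent}]
Let $\Om$ be the unit ball, $\mu$ bounded, $g(s)=|s|^{m-1}s$ and $f(s)=\pm|s|^{p-1}s$ with $3\le p<5$. Problem \eqref{model} is locally Hadamard well-posed for all $c$ and all data in Assumption \ref{ass} if and only if $p\le3m$.
\end{corollary}

\begin{remark}
The choice $a=0$, $m=1$, $\mu=0$ gives non-uniqueness for the defocusing equation $u_{tt}-c^2\Delta u+|u|^{p-1}u=h$ for every $3<p\le5$.

Theorem \ref{thm-non} has three limitations. The construction uses the force, and we do not decide the case $h=0$. The sound speed is discontinuous at the origin, and nothing is claimed for smooth media, where dispersion is available. Kernels $\mu$ that are unbounded at zero are covered only by the positive results.
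\end{remark}

\section{Local solutions}

\subsection{Energy Identity and Lipschitz Sources}
We use two standard facts. Both appear in \cite{GRSTT} for constant $c$, and the weight $\rho$ does not affect the arguments.

\begin{lemma}\label{lem-energy}
Let $y\in L^\infty H^1_0$ and $y_t\in L^\infty L^2\cap L^{m+1}$, and suppose that $\cL y=F\in L^1L^2+L^{(m+1)/m}$. Then $y\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$, and \eqref{EI} holds for $y$ with $F$ in place of $f(u)+h-g(u_t)$.
\end{lemma}

\begin{proof}
We follow \cite[Section 3.1]{GRSTT}. The operators $(1+\ep H)^{-1}$ commute with $\cL$. They are contractions on each $L^s(\rho\,dx)$, $1<s<\infty$, and on $H^1_0$, and they converge strongly to the identity. For $y_\ep=(1+\ep H)^{-1}y$ the identity follows by differentiating $E_{y_\ep}^2$. Applied to $y_\ep-y_{\ep'}$, it shows that $y_\ep$ is Cauchy in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$, and that the memory terms converge.
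\end{proof}

In particular, if $\cL y+G=F$ with $Gy_t\ge0$ and $F\in L^1L^2$, then
\begin{equation}\label{EIq}
\bE_y(t)\le\bE_y(t_0)+\int_{t_0}^t\norm{F}\,d\tau .
\end{equation}

The second fact concerns \eqref{model} with right-hand side $F(t,x,u)$, where $F$ is uniformly Lipschitz in $u$ and $F(\cdot,\cdot,0)\in L^1L^2$. \emph{This problem has a unique global weak solution. If $F$ is also Lipschitz in $t$ with values in $L^2$, and if $u_0=0$ and $u_1\in H^1_0\cap L^\infty$, then $(u,u_t)$ is Lipschitz in time with values in $H^1_0\times L^2$.} This follows from Kato's theorem in the history space of Dafermos \cite{Daf}; see \cite[Sections 2.2 and 2.4]{GRSTT} and \cite{Barbu}.

\subsection{A Space-Time Estimate}
Put $q=\min\{3m,5\}$ and $\frac1r=\frac23-\frac1{m+1}$.

\begin{lemma}\label{lem-st}
Let $u$ be a weak solution, where $|f(s)|\le C(1+|s|^p)$ and $p<5$. Then
\[
\norm{|u|^q}_{L^{(m+1)/m}(\Om\times(0,T))}+\norm{|u|^{q-2}}_{L^{(m+1)/m}L^r}\le C,
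\]
with $C$ depending only on bounds for $T$, $\bE_u(T)$, $\norm{u_t}_{L^{m+1}}$ and $\norm h_{L^1L^2}$.
\end{lemma}

\begin{proof}
For $m=1$ and for $m\ge5$ this follows from $u\in L^\infty L^6$. Let $1<m<5$ and $\ell=\min\{3m-2,5/m\}\in(1,3]$. Then
\begin{equation}\label{ell}
(\ell-1)\tfrac{m+1}{m-1}\le\ell+5,\qquad\ell(m+1)\le\ell+5,\qquad q\tfrac{m+1}m=\ell+5 .
\end{equation}
Put $W=u-\mu*u$. Then $W_t=u_t-\mu*u_t-\mu(t)u_0$, and $u=W+R*W$ with $0\le R\in L^1$. For $n\ge1$ define
\[
M(s)=s\min\{|s|,n\}^{\ell-1},\qquad\Psi(s)=(sM(s))^{1/2},\qquad X=\norm{\Psi(W)}_{L^2L^6}<\infty .
\]
We test the equation with $M(W)$. Since $|\Psi'|^2\le CM'$, Sobolev's inequality gives
\begin{multline*}
C^{-1}X^2\le-\big[(u_t,M(W))\big]_0^T\\
+\int_0^T\big(u_t,M'(W)W_t\big)+\big(f(u)+h-g(u_t),M(W)\big)\,dt .
\end{multline*}
Because $\ell\le3$, the boundary terms and the terms containing $h$ or $\mu(t)u_0$ are bounded.

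The function $V=\Psi(W)^{2/(\ell+1)}\le|W|$ satisfies $|M(W)|\le V^\ell$ and $M'(W)\le\ell V^{\ell-1}$. Moreover
\[
\iint V^{\ell+5}\le\int\norm V_{3\ell+3}^{\ell+1}\norm V_6^4\,dt\le CX^2 .
\]
By \eqref{ell} and H\"older's inequality, the rest of the term with $W_t$ is at most $C(1+X^2)^{\frac{m-1}{m+1}}$. The damping term is at most $C(1+X^2)^{\frac1{m+1}}$.

Uniformly in $n$, the function $\Psi$ is doubling and comparable to a convex function. Jensen's inequality therefore gives $\Psi(u)\le C(\Psi(W)+R*\Psi(W))$, so $\norm{\Psi(u)}_{L^2L^6}\le CX$. We also have $|u||M(W)|\le\Psi(u)^2+\Psi(W)^2$ and $|u|^{p-1}\le\ep|u|^4+C_\ep$. Hence the source term is at most $C\ep X^2+C_\ep$.

It follows that $X\le C$. Letting $n\to\infty$, we find that $u$ is bounded in $L^{\ell+1}L^{3\ell+3}$, and so in $L^{\ell+5}(\Om\times(0,T))$. This is the first estimate. The second follows from H\"older's inequality and the factorization
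\[
|u|^{q-2}=|u|^{\frac{(\ell+1)m}{m+1}}\,|u|^{\frac{2(m-1)}{m+1}},
\]
with the first factor estimated through $L^{\ell+1}L^{3\ell+3}$ and the second through $L^\infty L^6$.
\end{proof}

If $p\le3m$ and $p<5$, we conclude that $f(u)\in L^{(m+1)/m}$ for every weak solution. Lemma \ref{lem-energy} then gives \eqref{EI}.

\subsection{Continuous Dependence on Initial Data}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
Let $z=u-\tilde u$, and write $f(u)-f(\tilde u)=bz$ with $b=\int_0^1f'(\tilde u+\theta z)\,d\theta$. By Lemma \ref{lem-st}, $b_t$ is bounded in $L^1L^{3/2}$. We apply Lemma \ref{lem-energy} to $z$, discard the dissipative terms, and integrate by parts in time as in \cite{BL1}:
\[
E_z(t)^2\le E_z(0)^2+\big[(bz,z)\big]_0^t+C\int_0^t\big(\norm{b_t}_{3/2}E_z^2+\|h-\tilde h\|E_z\big)\,d\tau .
\]
Since $p<5$, we have $|(bz,z)|\le\ep\norm{\nabla z}_2^2+C_\ep\norm z^2$. Also $\norm{z(t)}^2\le CE_z(0)^2+C\int_0^tE_z^2$. Gronwall's inequality completes the proof.
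\end{proof}

\subsection{Completion of the Proof for the Local Existence}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Let $u_n$ be the solution with source $f_n(s)=f(s)\chi(|s|/n)$, and let $F_n$ be the primitive of $f_n$ that vanishes at zero. In \eqref{EI}, the work of the source equals $\int[F_n(u_n(t))-F_n(u_0)]\rho\,dx$. Interpolation between $L^2$ and $L^6$ gives
\[
\norm{u_n(t)-u_0}_{p+1}\le Ct^\theta\bE_{u_n}(t)\quad\text{for some }\theta>0 .
\]
A continuity argument now bounds $\bE_{u_n}(T)$ and $\norm{\partial_tu_n}_{L^{m+1}}$, for a time $T$ that depends only on the norms of the data. By Lemma \ref{lem-st}, $f_n(u_n)$ is bounded in $L^{(m+1)/m}$.

Along a subsequence, $u_n\to u$ in $C([0,T];L^{p+1})$, while $f_n(u_n)\rightharpoonup f(u)$ and $g(\partial_tu_n)\rightharpoonup g^*$ in $L^{(m+1)/m}$. Thus $\cL u=f(u)+h-g^*$, and Lemma \ref{lem-energy} applies to $u$. The work of the source and of the force converges, and the left side of \eqref{EI} is weakly lower semicontinuous. Comparing the identities for $u_n$ and $u$, we get
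\[
\limsup_n\int_0^T(g(\partial_tu_n),\partial_tu_n)\,dt\le\int_0^T(g^*,u_t)\,dt .
\]
Minty's lemma gives $g^*=g(u_t)$.
\end{proof}

\section{Non-uniqueness of weak solutions}

We now assume the hypotheses of Theorem \ref{thm-non}; in particular $m<\frac53$. All functions are radial. The first solution $U$ will be a succession of standing waves trapped at the scales $1/\la_j$, where
\[
\la_j=2^{j^2},\qquad\text{and we also put}\qquad s_j=2^{-j^3}.
\]
The second solution will be $U+z$. In stage $j$, a short pulse passes a small part of $z$ from scale $j+1$ to scale $j$. A standing wave then amplifies that part to size $s_j$. Below, $o(1)$ refers to $j\to\infty$, and constants do not depend on $j$.

\subsection{The Medium}
The next two propositions are proved in the Appendix.

\begin{proposition}\label{prop-medium}
For every $\delta>0$ there are a radial $c\in C^\infty(\overline\Om\setminus\{0\})$ with $|c-1|\le\delta$, and real radial functions $\phi_j$ on $\R^3$, with the following properties for large $j$.
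\begin{itemize}
\item[(a)] The function $e_j(x)=\la_j^{3/2}\phi_j(\la_jx)$ is compactly supported in $\Om$, and $\norm{e_j}=1$, $\|(\la_j^{-2}H-1)e_j\|\le\la_j^{-10}$.
\item[(b)] The functions $\phi_j$ and their derivatives up to order two are bounded by $C\exp(-|x|^{1/4}/C)$. Also $\phi_j\to\phi$ uniformly, where $\phi>0$ on $\{|x|\le1\}$.
\item[(c)] $\rho(\cdot/\la_j)\to\rho_\infty$ almost everywhere. If $\omega>0$ and $y\in L^2(\R^3)$ is a nonzero radial solution of $\Delta y+\omega^2\rho_\infty y=0$, then $\omega=1$ and $y$ is a multiple of $\phi$.
\end{itemize}
\end{proposition}

We write $\Phi_j(x)=\phi_j(\la_jx)$ and
\[
B_j=|\Phi_j|^{p-1},\qquad J_j=(1+\la_j^{-2}H)^{-1},\qquad K_j=\la_jJ_jB_jD^{-1}J_j^{-1}.
\]
By (a), $\|(D-\la_j)e_j\|\le\la_j^{-9}$ and $\|J_je_j-\frac12e_j\|\le\la_j^{-10}$.

\begin{proposition}\label{prop-op}\leavevmode
\begin{itemize}
\item[(i)] $\norm{J_jv}\le C\la_j^{3(\frac1s-\frac12)}\norm v_s$ for $1\le s\le2$.
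\item[(ii)] The operators $K_j$ are uniformly bounded, and $\la_jD^{-1}J_j^{-1}e_j-2e_j\to0$ in $L^2$. The numbers $\varkappa_j=(K_je_j,e_j)$ converge to some $\varkappa>0$.
\item[(iii)] For each $\eta>0$ there is $L_\eta$ such that, for fixed $L\ge L_\eta$ and all large $j$,
\[
\frac{\la_j}L\int_0^{L/\la_j}\|K_je^{-itD}\xi\|\,dt\le\eta\norm\xi\qquad\text{whenever }(\xi,e_j)=0 .
\]
\end{itemize}
\end{proposition}

\subsection{The Equation for the Perturbation}
Since $p>3m$, we can fix $\alpha\in(\frac m{p-m},\frac12)$. Put
\[
\ga_j=\la_j^{\alpha(p-1)-1},\qquad\ep_j=\ga_j/\la_j,\qquad4\kappa=\min\{\alpha(p-m)-m,\ 2-\alpha(p-1)\}.
\]
Then $\kappa>0$ and
\begin{equation}\label{rates}
1\le\la_j^{(1+\alpha)(m-1)}\le\ga_j\la_j^{-4\kappa},\qquad\la_j^{-1}\le\ep_j\le\la_j^{-4\kappa}.
\end{equation}
We omit the index $j$ when it is fixed. A \emph{background of level $j$} is a function $U$, smooth in $t$ with values in $H^2\cap H^1_0$, such that
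\[
|U|\le\la^\alpha|\Phi|,\qquad|U_t|\le C\la^{\alpha+1},\qquad|U_{tt}|\le C\la^{\alpha+2}.
\]
It satisfies $\norm{f'(U)}_3\le C\ga$ and $\norm{f'(U)}_\infty\le C\ga\la$.

Fix a smooth $\cT:\R\to[-2,2]$ with $\cT(s)=s$ on $[-1,1]$ and $0\le\cT'\le1$. We study
\begin{equation}\label{Z}
\cL z+g(U_t+z_t)-g(U_t)=f(U+\cT(z))-f(U),\qquad z(0)=0 .
\end{equation}
As an equation for $U+z$, this has a Lipschitz source, so it is uniquely solvable. The truncation $\cT$ will be removed at the end.

For a function $d$ with $d(0)=0$ we define
\[
y_d=d-\mu*d,\qquad\xi^j_d=J_j(Dy_d+i\partial_ty_d),\qquad A^j_d=(\xi^j_d,e_j).
\]
Then $\norm{\xi_d}\le C\bE_d$. The norm of $\xi_d^j$ discounts frequencies above $\la_j$, and $A_d^j$ is the amplitude of $d$ in the $j$-th trapped mode.

\begin{lemma}\label{lem-basic}
Let $z^0(0)=z^1(0)=0$, and let $U$ be a background of level $j$ on an interval $[t_0,t_1]\subset[0,\la^{-3\kappa}]$. Suppose that on this interval $z^1$ solves \eqref{Z}, and $z^0$ solves \eqref{Z} with an additional force $-\Gamma\in L^1L^2$. Then $d=z^1-z^0$ satisfies
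\begin{equation}\label{crude}
\bE_d(t)\le e^{C\ga(t-t_0)}\Big(\bE_d(t_0)+\int_{t_0}^t\norm\Gamma\,d\tau\Big).
\end{equation}
If moreover $\bE_{z^0},\bE_{z^1}\le\la^{-2}$, then
\begin{equation}\label{xi}
\partial_t\xi_d=-iD\xi_d+iJ\big(f'(U)y_d+\Gamma\big)+O(\ga\la^{-3\kappa}\bE_d)\quad\text{in }L^2 .
\end{equation}
If in addition $\Gamma=0$, then for $\la^{-3\kappa}\le\eta\le1$,
\begin{equation}\label{slave}
\bE_d(t)\le\bE_d(t_0)+C\ga\int_{t_0}^t\big(\eta\bE_d+\eta^{-2}\norm{\xi_d}\big)\,d\tau .
\end{equation}
\end{lemma}

Taking $z^0=0$ gives the same estimates for a single solution.

\begin{proof}
We have $\cL d+G=F+\Gamma$, where
\[
G=g(U_t+z^1_t)-g(U_t+z^0_t),\qquad F=f(U+\cT(z^1))-f(U+\cT(z^0)).
\]
Since $Gd_t\ge0$ and $|F|\le C(|U|^{p-1}+1)|d|$, inequality \eqref{EIq} gives \eqref{crude}.

Next, $|F-f'(U)d|\le C\ga\la(|z^0|+|z^1|)|d|$, and the $L^2$ norm of the right side is at most $C\bE_d$. Also $\norm{f'(U)\,\mu*d}\le C\ga t\bE_d$, because $\mu$ is bounded. Thus
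\begin{equation}\label{F}
\norm{F-f'(U)y_d}\le C\ga\la^{-3\kappa}\bE_d .
\end{equation}
For the damping term we have
\[
|G|\le C\big(\la^{(1+\alpha)(m-1)}+|z_t^0|^{m-1}+|z_t^1|^{m-1}\big)|d_t|.
\]
Proposition \ref{prop-op}(i), with $s=2$ and $s=2/m$, and \eqref{rates} give $\norm{JG}\le C\ga\la^{-4\kappa}\bE_d$. Finally, $d(0)=0$ implies
\[
\partial_t^2y_d+Hy_d=F+\Gamma-G-\mu(0)d_t-\mu'*d_t ,
\]
and the last two terms are $O(\bE_d)$. This proves \eqref{xi}.

To prove \eqref{slave}, we split $y_d$ by the spectral projections of $D$ at the frequency $\la/\eta$. We use $\norm{f'(U)}_\infty$ for the high part and $\norm{f'(U)}_3$ for the low part. This gives $\norm{f'(U)y_d}\le C\ga(\eta\bE_d+\eta^{-2}\norm{\xi_d})$. Now apply \eqref{F} and \eqref{EIq}.
\end{proof}

\subsection{Transfer between Consecutive Scales}
Given a constant $C_*\ge1$, we say that $z$ is \emph{in state $j$} at time $t$ if
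\[
|A^j_z(t)|\ge s_j/28,\qquad\bE_z(t)\le C_*s_j .
\]
In this subsection a prime marks a quantity of level $j+1$. Fix $0\not\equiv\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. The \emph{pulse at time $t_*$} is the background of level $j+1$ given by
\begin{equation}\label{pulse}
U=(\la')^\alpha\,\psi(\la'(t-t_*))\,\psi(\la'|x|)\,\Phi_{j+1}(x).
\end{equation}

\begin{lemma}\label{lem-transfer}
There are $L$ and $C_1$, depending on $C_*$, such that the following holds for large $j$. Let $z$ be in state $j+1$ at a time $t_0\le\frac12(\la')^{-3\kappa}$. Let $z^0$ be its continuation by \eqref{Z} with $U=0$, and $z^1$ its continuation with the pulse \eqref{pulse}. Put $d=z^1-z^0$. Then $t_*\in[t_0,t_0+L/\la']$ can be chosen so that, at time $t_1=t_*+1/\la'$,
\begin{gather*}
\bE_{z^0},\ \bE_{z^1}\le2C_*s',\qquad|A^j_d|\ge\la^{-2}s',\\
\|\xi^j_d\|+\la^{-\kappa}\bE_d\le C_1|A_d^j| .
\end{gather*}
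\end{lemma}

\begin{proof}
The first bound follows from \eqref{crude}. In this proof, constants may depend on $C_*$.

\textbf{Step 1}: The force acting on $d$. The function $z^0$ solves \eqref{Z} with the pulse as background and with the additional force $-\Gamma$, where
\begin{multline*}
\Gamma=\big[f(U+\cT(z^0))-f(U)-f(\cT(z^0))\big]\\
-\big[g(U_t+z^0_t)-g(U_t)-g(z^0_t)\big].
\end{multline*}
This force is supported in $\{|x|\le1/\la',\ t_*\le t\le t_1\}$. Since $m\le2$, the second bracket is at most $C|U_t|^{m-1}|z_t^0|$. Arguing as for \eqref{F}, we obtain $\norm{\Gamma-f'(U)y_{z^0}}=o(\ga's')$. Hence
\begin{equation}\label{Gup}
\norm\Gamma_{L^1L^2}\le C\ep's',\qquad\norm\Gamma_{L^1L^1}\le C(\la')^{-3/2}\ep's',
\end{equation}
and \eqref{crude} gives $\bE_d(t_1)\le C\ep's'$.

\textbf{Step 2}: The choice of $t_*$. Put $\Psi=\psi(\la'|x|)^{p-1}$ and $\xi=\xi^{j+1}_{z^0}$. Then $\|(J')^{-1}\Psi\|\le C(\la')^{-3/2}$, and
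\begin{multline}\label{mass}
\iint f'(U)y_{z^0}\,\rho\,dx\,dt\\
=\pm p\ga'\int\psi(\la'(t-t_*))^{p-1}\big(K'\re\xi(t),(J')^{-1}\Psi\big)\,dt .
\end{multline}
Write $\xi(t_0)=Ae'+\xi^\perp$ with $\xi^\perp\perp e'$. By \eqref{xi} with $U=0$,
\[
\xi(t)=Ae^{-i\la'(t-t_0)}e'+e^{-i(t-t_0)D}\xi^\perp+o(s')
\]
for $0\le t-t_0\le(L+1)/\la'$, when $L$ is fixed.

By Propositions \ref{prop-medium}(b) and \ref{prop-op}(ii), $(\la')^{3/2}(K'e',(J')^{-1}\Psi)$ has a positive limit. Also $\int\psi^{p-1}e^{-it}dt\ne0$, because $\psi$ is supported in $(0,1)$. Consider the contribution of each term of $\xi(t)$ to \eqref{mass}, and average its absolute value over $t_*\in[t_0,t_0+L/\la']$, with $L\ge2\pi$. For the first term the average is at least $C^{-1}(\la')^{-3/2}\ep'|A|$. For the second it is at most $C\eta(\la')^{-3/2}\ep's'$ when $L\ge L_\eta$, by Proposition \ref{prop-op}(iii). We choose $\eta$ small, and then $L$. Since $|A|\ge s'/28$, there is a time $t_*$ for which
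\begin{equation}\label{Glow}
\Big|\iint\Gamma\rho\,dx\,dt\Big|\ge C^{-1}(\la')^{-3/2}\ep's' .
\end{equation}

\textbf{Step 3}: The effect at level $j$. We integrate \eqref{xi} for $d$ at level $j+1$, and apply the contraction $J(J')^{-1}$:
\[
\xi_d^j(t_1)=i\int_{t_*}^{t_1}e^{-i(t_1-t)D}J\Gamma\,dt+O\big((\ep')^2s'\big).
\]
Let $S=(\la/\la')^{3/2}\ep's'$. Since $\la'/\la=2^{2j+1}=\la^{o(1)}$, the error term is $o(S)$. For the same reason $\la^{-\kappa}\bE_d=o(S)$, and $\la^{-2}s'=o(S)$ by \eqref{rates}. Proposition \ref{prop-op}(i) and \eqref{Gup} give $\|\xi_d^j\|\le CS$.

On the support of $\Gamma$ we have $e^{-i\la(t_1-t)}e_j(x)=\la^{3/2}(\phi(0)+o(1))$. Therefore
\[
A^j_d=\tfrac i2\la^{3/2}\phi(0)\iint\Gamma\rho\,dx\,dt+o(S),
\]
and \eqref{Glow} gives $|A_d^j|\ge C^{-1}S$.
\end{proof}

\subsection{Parametric Amplification}
Let $\beta(\theta)=\pm p|\cos\theta|^{p-1}$, with the sign of $f$, and let $\beta_0$ be its mean value. The mean value of $\beta(\theta)e^{2i\theta}$ is $\beta_1=\frac{p-1}{p+1}\beta_0\ne0$. Put $\nu=\frac12\varkappa|\beta_1|$.

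The \emph{pump} of level $j$ with phase $\theta_0$ is the background
\begin{equation}\label{pump}
U=\la^\alpha\Phi(x)\cos\theta(t),\qquad\theta(t)=\big(\la-\tfrac12\ga\varkappa_j\beta_0\big)t+\theta_0 .
\end{equation}
The shift of frequency compensates for the mean of $f'(U)$. For this background,
\begin{equation}\label{JK}
J(f'(U)y_d)=\ga\beta(\theta)K\re\xi_d .
\end{equation}
We decompose $\xi_d=Ae+\xi^\perp$ with $\xi^\perp\perp e$, and write
\[
Z=e^{i\theta}A=e^{\pm i\pi/4}(b_1+ib_2),\qquad b_1,b_2\in\R .
\]
Let $C_0=\nu+p\sup_j\norm{K_j}$. For a weight $\vartheta>0$ we define
\[
P=|b_1|,\qquad Q=|b_2|+\frac\nu{C_0}\|\xi^\perp\|+\vartheta\bE_d,\qquad\cN=P+Q .
\]
Thus $\cN$ is comparable to $\norm{\xi_d}+\vartheta\bE_d$.

A \emph{window} is a time interval consisting of $n$ periods of the pump. We denote by $\varsigma$ its length multiplied by $\ga$. For fixed $n$ we have $\varsigma=(2\pi n+o(1))\ep\to0$. A superscript $+$ marks a value at the end of a window, and unmarked values are taken at its beginning.

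\begin{lemma}\label{lem-amp}
For each $R\ge4$ there are $\vartheta_R\in(0,1]$ and $n_R$ with the following property. Fix $n\ge n_R$, let $j$ be large, and let $\la^{-\kappa}\le\vartheta\le\vartheta_R$. Suppose that all hypotheses of Lemma \ref{lem-basic} hold on a window, with the background \eqref{pump} and $\Gamma=0$. Then $\cN^+\le2\cN$, and
\begin{itemize}
\item[(a)] if $Q\le RP$, then $Q^+\le RP^+$ and $P^+\ge e^{\nu\varsigma/2}P$;
\item[(b)] if $Q>RP$, then $Q^+\le e^{2\nu\varsigma/R}Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the window begin at $t_0$. By \eqref{crude}, \eqref{xi} and \eqref{JK}, throughout the window
\begin{equation}\label{free}
\xi_d(t)=e^{-i(t-t_0)D}\xi_d(t_0)+O(\varsigma\cN),\qquad\bE_d(t)\le e^{C\varsigma}\bE_d(t_0).
\end{equation}
In particular $\cN^+\le2\cN$. Put $r(t)=\|K\xi^\perp(t)\|+\la^{-3\kappa}\bE_d(t)$. Let $\eta_0>0$. By \eqref{free} and Proposition \ref{prop-op}(iii), if $n$ and then $j$ are large, we have
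\[
\ga\int_{\text{window}}r\,dt\le\eta_0\varsigma\cN .
\]

We project \eqref{xi} on $e$ and on its orthogonal complement. Using Proposition \ref{prop-medium}(a), we find
\begin{align*}
\partial_tZ&=\tfrac i2\ga\varkappa_j\big((\beta-\beta_0)Z+\beta e^{2i\theta}\bar Z\big)+O(\ga r),\\
\partial_t\|\xi^\perp\|&\le C_0\ga|Z|+C\ga r .
\end{align*}
The function $Z$ varies by $O(\varsigma\cN)$ on the window. Integration over $n$ full periods therefore gives
\[
Z^+=Z+\tfrac i2\varsigma\varkappa\beta_1\bar Z+O(\eta_0\varsigma\cN).
\]
Up to errors $O(\eta_0\varsigma\cN)$, we conclude that
\begin{gather*}
b_1^+=(1+\nu\varsigma)b_1,\qquad b_2^+=(1-\nu\varsigma)b_2,\\
\|\xi^\perp\|^+\le\|\xi^\perp\|+C_0\varsigma(|b_1|+|b_2|).
\end{gather*}
By \eqref{slave} with $\eta=\eta_0$, the quantity $\vartheta\bE_d$ increases by at most $C\eta_0\varsigma\cN$, provided that $\vartheta\le\eta_0^3$.

Now choose $\eta_0$ so small that the sum of these errors is at most $\eta\varsigma\cN$, where $\eta=\nu/(1+R)^2$. In $Q^+$, the decrease of $|b_2|$ cancels its contribution to $\frac\nu{C_0}\|\xi^\perp\|$. Hence
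\[
P^+\ge(1+\nu\varsigma)P-\eta\varsigma\cN,\qquad Q^+\le Q+\nu\varsigma P+\eta\varsigma\cN .
\]
If $Q\le RP$, then $\eta\cN\le\nu P/5$. So $P^+\ge(1+\frac45\nu\varsigma)P$ and $Q^+\le(R+\frac65\nu\varsigma)P\le RP^+$, which proves (a). If $Q>RP$, then $\nu P+\eta\cN\le2\nu Q/R$, which proves (b).
\end{proof}

\subsection{Completion of the Proof for Non-uniqueness}
We fix the constants in the following order. First let $\vartheta_*=\vartheta_{26}$ and $C_*=3/\vartheta_*$. Next take $C_1$ from Lemma \ref{lem-transfer}, and put $R_1=4C_1+4$. Then take $n=\max\{n_{26},n_{R_1}\}$. Finally choose a large integer $j_0$, and consider only $j\ge j_0$.

\begin{proof}[Proof of Theorem \ref{thm-non}]
\textbf{Step 1}: One stage. Suppose that $z$ is in state $j+1$ at a time $t_{j+1}\le\frac12\la_{j+1}^{-3\kappa}$. We continue $U$ so that $z$ is in state $j$ at a time $t_j$, where
\begin{equation}\label{duration}
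2/\la_j\le t_j-t_{j+1}\le C\ga_j^{-1}\log\la_j .
\end{equation}

Let $z^0$, $z^1$ and $d$ be as in Lemma \ref{lem-transfer}. From time $t_1$ on, we continue $z^0$ and $z^1$ with the same background. It is the pump \eqref{pump}, switched on during a time $1/\la$ by means of a rescaled copy of $1-\chi$. While it is being switched on, \eqref{free} holds with $\ep$ in place of $\varsigma$. We can therefore choose $\theta_0$ so that, for $d$, we have $b_2=o(|A_d|)$ when the pump is fully on.

We use the weight $\vartheta=\la^{-\kappa}$ for $d$, and the weight $\vartheta_*$ for $z^0$ and $z^1$. When the pump is fully on, Lemma \ref{lem-transfer} gives
\[
Q_d\le R_1P_d,\qquad P_d\ge\tfrac12\la^{-2}s_{j+1},\qquad\cN_{z^0},\ \cN_{z^1}\le Cs_{j+1}.
\]
Note that $\la^3s_{j+1}\le s_j\le\la^4s_{j+1}$.

We run the pump, window by window, until $\max_i\cN_{z^i}\ge s_j$ for the first time. Up to that moment $\cN_{z^i}\le2s_j$ at the ends of the windows, and $\bE_{z^i}\le\la^{-2}$ by \eqref{crude}. So Lemma \ref{lem-amp} applies as long as $t\le\la^{-3\kappa}$. After $l$ windows, part (a) gives
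\[
\tfrac12\la^{-2}s_{j+1}\,e^{\nu l\varsigma/2}\le P_d\le P_{z^0}+P_{z^1}\le4\la^4s_{j+1}.
\]
Hence $\nu l\varsigma\le13\log\la$. The process thus stops within a time $C\ga^{-1}\log\la$, which by \eqref{rates} is well before $\la^{-3\kappa}$.

Let $z^i$ be a solution with $\cN_{z^i}\ge s_j$ at the stopping time. We claim that $Q_{z^i}\le26P_{z^i}$ at that time. Otherwise, by (a), this inequality fails at the beginning of every window, and then (b) gives
\[
\cN_{z^i}\le Ce^{\nu l\varsigma/13}s_{j+1}\le C\la s_{j+1}<s_j ,
\]
a contradiction. So $P_{z^i}\ge s_j/27$ and $\bE_{z^i}\le2s_j/\vartheta_*$.

We keep $z^i$ together with its background, which contains the pulse if $i=1$ and omits it if $i=0$. We then switch the pump off during a time $1/\la$. By \eqref{free}, $z=z^i$ is now in state $j$, and \eqref{duration} holds.

\textbf{Step 2}: Finite cascades. For $N>j_0$, take the initial velocity $z^N_t(0)=s_Ne_N$. Then $z^N$ is in state $N$ at time $t^N_N=0$. We apply Step 1 for $j=N-1,\dots,j_0$. This is permitted, because \eqref{duration} and \eqref{rates} give $t_j^N\le\frac12\la_j^{-3\kappa}$. We obtain a background $U^N$ and a solution $z^N$ of \eqref{Z} on $[0,t^N_{j_0}]$, which is in state $j$ at time $t_j^N$. Throughout stage $j$ we have $\bE_{z^N}\le C_*s_j$.

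\textbf{Step 3}: Removal of the truncation. We omit the index $N$. The function $v=z_t$ satisfies
\[
\cL v+g'(U_t+v)v_t=\partial_t\big[f(U+\cT(z))-f(U)\big]-\big[g'(U_t+v)-g'(U_t)\big]U_{tt}.
\]
The energy estimate for this equation is justified by difference quotients, since $(z,z_t)$ is Lipschitz in time.

The last term vanishes if $m=1$, and is otherwise bounded by $C|v|^{m-1}|U_{tt}|$. During stage $j$, the $L^2$ norm of the right side is therefore at most $C\la_j^Cs_j^{\,\sigma}$. Here $\sigma=1$ if $m=1$, and $\sigma=m-1$ otherwise. Likewise $E_v(0)\le C\la_N^Cs_N$. Since $s_j=\la_j^{-j}$, inequality \eqref{EIq} shows that $\bE_v$ is as small as we like when $j_0$ is large, uniformly in $N$.

Equation \eqref{Z} now shows that $\norm{H(z-\mu*z)}$ is small; here we use $H^1_0\subset L^{2m}$. Hence $\norm{Hz}$ is small. For large $j_0$ we get
\begin{equation}\label{H2}
\norm z_\infty\le1,\qquad\norm{Hz}+\norm{\nabla z_t}_2+\norm{z_{tt}}\le1 .
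\end{equation}
In particular $\cT(z)=z$.

\textbf{Step 4}: The limit $N\to\infty$. For each $j$, the part of $U^N$ built in stage $j$ depends continuously on finitely many parameters. These are the starting times, the phase, the number of windows, and the presence of the pulse. They range over a compact set that does not depend on $N$. We pass to a diagonal subsequence along which all of them converge.

A pulse or pump of level $j$ has energy norm at most $C\la_j^{\alpha-1/2}$, which is summable. So $U^N\to U$ in $C(H^1_0)\cap C^1(L^2)$. The limit is a sum of pulses and pumps with disjoint supports in time, and $U(0)=U_t(0)=0$. Also $t_j^N\to t_j$, where $t_j$ decreases strictly to zero.

Let $T=t_{j_0+1}$. By \eqref{H2} and the Arzel\`a--Ascoli theorem, we may assume that $z^N\to z$ in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$. The limit satisfies \eqref{H2}, has zero initial data, and solves
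\[
\cL z+g(U_t+z_t)-g(U_t)=f(U+z)-f(U).
\]
Moreover $|A_z^j(t_j)|\ge s_j/28$ for all $j\ge j_0+2$. Thus $z$ does not vanish identically on any interval $[0,t]$.

\textbf{Step 5}: The force. Define
\[
h=U_{tt}+HU-\mu*HU+g(U_t)-f(U).
\]
Then both $U$ and $U+z$ solve \eqref{model} with zero initial data. It remains to estimate $h$.

Let $V$ be one pulse or one pump of level $j$. It lasts for a time at most $C\ga^{-1}\log\la$. By \eqref{rates},
\[
\norm{f(V)}+\norm{|V_t|^m}\le C\ga\la^{\alpha-1/2}.
\]
The same bound holds for $\norm{V_{tt}+HV}$ while a pump is fully on, by \eqref{pump} and Proposition \ref{prop-medium}(a). During a pulse, and during switching, we have $\norm{V_{tt}+HV}\le C\la^{\alpha+1/2}$ for a time $O(1/\la)$.

For the memory term, put $Y(t)=\int_0^tHV\,d\tau$. Because a pump oscillates and a pulse is short, $\norm Y\le C\la^{\alpha-1/2}$. Hence $\mu*HV=\mu(0)Y+\mu'*Y$ obeys the same bound. Summing over the stages, we obtain
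\[
\norm h_{L^1L^2}+\norm{f(U)}_{L^1L^2}+\norm{|U_t|^m}_{L^1L^2}\le C\sum_{j\ge j_0}\la_j^{\alpha-1/2}\log\la_j .
\]
This is at most $\delta$ when $j_0$ is large. With \eqref{H2}, it shows that $f(u)$ and $|u_t|^m$ belong to $L^1L^2$ for $u=U$ and for $u=U+z$. In particular $u_t\in L^{m+1}$. So both are weak solutions, and Lemma \ref{lem-energy} gives \eqref{EI}.
\end{proof}

\section{Appendix}

We construct the medium and prove the estimates for $K_j$.

\begin{proof}[Proof of Proposition \ref{prop-medium}]
For a smooth function $b$ on $\R$ that vanishes for $r\le2$, put
\begin{gather*}
w[b](r)=\sin r\,\exp\Big(-\int_0^rb(s)\sin^2s\,ds\Big),\\
q[b]=2b\sin2r+b'\sin^2r-b^2\sin^4r .
\end{gather*}
Direct differentiation shows that $w[b]''+(1+q[b])w[b]=0$. With $\delta_0>0$ small, let
\[
b_\infty(r)=\delta_0r^{-3/4}(1-\chi(r/2)),\qquad b_j(r)=b_\infty(r)\chi(2^{-j}r).
\]
For phases $\theta_j\in[-1,1]$ to be chosen, we define
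\[
\rho(x)=1+\sum_{j\ge4}q[b_j](\la_j|x|+\theta_j),\qquad\rho_\infty(x)=1+q[b_\infty](|x|).
\]
In the variable $r=\la_j|x|$, the $j$-th term is supported in $[1,2^{j+1}+1]$. The terms of higher index are supported in $r\le2^{2-j}$, and those of lower index in $r\ge2^{j+3}$. So $c=\rho^{-1/2}$ is smooth away from the origin, and $|c-1|\le C\delta_0$.

Let $w_j$ solve
\[
w_j''+\rho(r/\la_j)w_j=0,\qquad w_j(0)=0,\quad w_j'(0)=1 .
\]
On $[2^{2-j},1]$ it equals $C_j\sin(r+\Theta_j)$, with $|\Theta_j|\le1$. Uniformly in the phases, $C_j\to1$ and $\Theta_j\to0$. By dominated convergence, $\Theta_j$ is a continuous function of $(\theta_i)_{i>j}$ in the product topology. The Schauder--Tychonoff theorem provides phases with $\theta_j=\Theta_j$ for all $j$. For this choice,
\[
w_j(r)=C_j\,w[b_j](r+\theta_j)\qquad\text{for }2^{2-j}\le r\le2^{j+3}.
\]
Hence $w_j$, $w_j'$ and $w_j''$ are bounded by $C\exp(-r^{1/4}/C)$ for $r\le2^{j+3}$.

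Let $\phi_j$ be the positive multiple of $\chi(2^{-j-2}|x|)\,w_j(|x|)/|x|$ for which $\norm{e_j}=1$. The cutoff produces an error of size $C\exp(-2^{j/4}/C)$, which proves (a). Property (b) follows, with $\phi$ a positive multiple of $w[b_\infty](|x|)/|x|$. Near the origin we use the radial equation, which gives $\phi_j'=O(r)$ and $\phi_j''=O(1)$. The convergence in (c) is clear.

Finally, let $y$ be as in (c). Then $w=ry$ belongs to $H^2(0,\infty)$ and solves $w''+\omega^2(1+q)w=0$, $w(0)=0$, where $q=q[b_\infty]$. If $\omega=1$, then $w$ is a multiple of $w[b_\infty]$.

Suppose that $\omega\ne1$. In the Pr\"ufer variables $w=M\sin\varphi$, $w'=\omega M\cos\varphi$, we have
\[
\varphi'=\omega+\omega q\sin^2\varphi,\qquad(\log M)'=-\tfrac\omega2\,q\sin2\varphi .
\]
The functions $b_\infty'$, $b_\infty^2$ and $q-2b_\infty\sin2r$ are integrable, and $(\varphi\pm r)'=\omega\pm1+O(|q|)$. One integration by parts shows that the integrals $\int^\infty b_\infty\cos(2\varphi\pm2r)\,dr$ converge. So $M$ has a positive limit at infinity, which contradicts $w\in H^2$.
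\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-op}]
We rescale $x$ and $t$ by $\la_j$. The domain becomes the ball of radius $\la_j$, and $e_j$ becomes $\phi_j$. Also $J=(1+H)^{-1}$ and $K=JB(D^{-1}+D)$, with $B=|\phi_j|^{p-1}$. On these balls, $\norm v_{H^2}\le C\norm{(1+H)v}$ and $\norm v_6\le C\norm{Dv}$, with uniform constants. Thus $J:L^2\to L^\infty$ is uniformly bounded. Part (i) follows by duality and interpolation.

Since $p>3$, the function $B$ is bounded in $W^{2,\infty}\cap L^3$. Therefore $BD^{-1}$ and $HBJ$ are uniformly bounded, and so is the adjoint $JBH$. It follows that
\begin{equation}\label{high}
\norm K\le C,\qquad\|K\,\mathbf1_{[\Lambda,\infty)}(D)\|\le C/\Lambda\quad\text{for }\Lambda\ge1 .
\end{equation}
We have $D^{-1}+D-2=D^{-1}(D-1)^2$, $(D-1)^2\le|H-1|$ and $\norm{D^{-1}}\le C\la_j$. Hence $\norm{(D^{-1}+D-2)\phi_j}\le C\la_j^{-9}$, and $\varkappa_j\to\int|\phi|^{p+1}\rho_\infty\,dx$. This proves (ii).

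Part (iii) is a uniform version of the RAGE theorem \cite{RS}. We first claim that for each $\eta>0$ there is $L_\eta$ such that
\begin{equation}\label{window}
\norm{K\xi}\le\eta\norm\xi+L_\eta|(\xi,\phi_j)|,
\end{equation}
whenever $j\ge L_\eta$ and the $D$-spectrum of $\xi$ lies in an interval of length $1/L_\eta$.

If not, there are $j_n\to\infty$ and unit vectors $\xi_n$, with spectrum in intervals of vanishing length, such that $\norm{K\xi_n}\ge\eta$ and $(\xi_n,\phi_{j_n})\to0$. By \eqref{high} the intervals are bounded, so we may assume that they converge to a point $\omega\ge0$. The functions $y_n=(D^{-1}+D)\xi_n$ have bounded gradients in $L^2$, and $(H-\omega^2)y_n\to0$ in $L^2$. A subsequence converges in $L^2_{\rm loc}$ to a radial solution $y\in L^6(\R^3)$ of $\Delta y+\omega^2\rho_\infty y=0$.

If $\omega=0$, then $y$ is harmonic, so $y=0$. If $\omega>0$, then $y_n$ is bounded in $L^2$ and $(y_n,\phi_{j_n})\to0$. So $y$ belongs to $L^2$ and is orthogonal to $\phi$, and Proposition \ref{prop-medium}(c) gives $y=0$. In both cases the uniform decay of $B$ implies $K\xi_n=JBy_n\to0$. This contradiction proves \eqref{window}.

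Now fix $L\ge L_\eta$ and let $\xi\perp\phi_j$. Partition the real line into intervals $I$ of length $1/L$, one of them centered at $1$, and put $\xi_I=\mathbf1_I(D)\xi$. Choose a Schwartz function $\zeta$ with $|\zeta|\ge1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. The functions $t\mapsto\zeta(t/L)Ke^{-itD}\xi_I$ have Fourier supports of bounded overlap. By Plancherel's theorem and \eqref{window},
\begin{multline*}
\frac1L\int_0^L\|Ke^{-itD}\xi\|^2dt\\
\le C\eta^2\norm\xi^2+\frac{CL_\eta^2}L\int_\R|\zeta(t/L)|^2\sum_I|(e^{-itD}\xi_I,\phi_j)|^2\,dt .
\end{multline*}
Since $\norm{(D-1)\phi_j}\le\la_j^{-10}$ and $\xi\perp\phi_j$, the sum is at most $C(L+|t|)^2\la_j^{-20}\norm\xi^2$. The last term is therefore $o(1)\norm\xi^2$. As $\eta$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
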